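\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniqueness for diffusion with measurable coefficients]{Doubly nonlinear diffusion with measurable coefficients: the sharp range of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous Dirichlet problem for $\partial_t w=\DIV A(t,x,\nabla(|w|^{m-1}w))$, where $A$ is of $p$-Laplace type with symmetric, bounded and uniformly elliptic coefficients. The coefficients are only measurable, both in time and in space. We prove that weak solutions are unique and satisfy the $L^1$-contraction principle if $m<p/(p-1)$, and also if $m=p/(p-1)$ and $p\ge2$. For every $m>p/(p-1)$ and every dimension $d\ge2$ we construct two nonnegative solutions with the same data. In particular, for the porous medium equation, uniqueness holds for all such coefficients exactly when $m\le2$.
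\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlinear diffusion with measurable coefficients}
Our subject is uniqueness for the equation
\begin{equation}\label{eq}
\partial_t w=\DIV A(t,x,\nabla u),\qquad u=|w|^{m-1}w\qquad\text{in }(0,T)\times\Omega,
\end{equation}
with zero Dirichlet condition and initial datum $w_0$. Here $m>0$, the domain $\Omega\subset\R^d$ is bounded, and the model operator is
\begin{equation}\label{model}
A(t,x,\xi)=\big(a(t,x)\xi\cdot\xi\big)^{\frac{p-2}{2}}a(t,x)\xi,\qquad 1<p<\infty,
\end{equation}
with a symmetric, bounded and uniformly elliptic matrix $a$. For $p=2$ this is the porous medium or fast diffusion equation, and for $m(p-1)=1$ it is Trudinger's equation. The existence theory \cite{AL,Be} and the De Giorgi-type regularity theory \cite{BDLS,DGV,Li} do not rely on continuity of $a$. Uniqueness is harder when $m\ne1$, because the time derivative acts on $w_1-w_2$ while monotonicity concerns $u_1-u_2$.

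The classical arguments all use additional regularity. Alt and Luckhaus \cite{AL} compared solutions whose time derivatives are integrable. Otto \cite{Ot} removed this condition by doubling the time variable, for operators independent of time. His method was extended to renormalized solutions in \cite{CW}, to nonnegative solutions and operators $A(x,u,\xi)$ in \cite[Proposition 4.16]{BDGLS}, and recently to Trudinger's equation with time-dependent boundary values in \cite{ALP,AP}. In these works the operator still does not depend on $t$. For $p=2$, Akagi and Oka \cite[Theorem 1.2]{AO} proved uniqueness when $a\in W^{1,1}(0,T;L^\infty(\Omega))$. The kinetic method admits dependence on $t$, but asks for smoothness in $x$, see \cite{CK}. These results leave open whether solutions are unique when $a$ is merely measurable in $(t,x)$, even for $p=2$.

We show that the answer depends on $m$ and changes at $m=p':=p/(p-1)$. Our starting point is an idea of Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS}. They treated the case $m=1$ under Musielak--Orlicz growth with no continuity in time. They mollify a solution in space only, obtain its time derivative from the equation, prove a local energy equality, and then remove the cut-off. Our proofs have three ingredients.
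\begin{itemize}
\item We apply the procedure of \cite{BGS} to a function of \emph{two} solutions (Lemma \ref{chain}). This replaces the doubling of variables, and the operator is never evaluated at two different times. The procedure needs truncations of $w$ to have gradients in $L^p$, which the equation provides when $m<p'$.
\item We construct entropies, homogeneous of degree $1+\delta$, which approximate $(w_1-w_2)_+$ and, for $m<p'$, are dissipated whatever the coefficients are (Lemma \ref{entropy}). At $m=p'$ one term is left over. It is controlled by half a time derivative, again obtained from the equation (Lemma \ref{bilinear}).
\item For $m>p'$ we let $a$ oscillate near the boundary. It is known from \cite{AO} that a homogenized matrix can depend on the solution. We make this dependence so strong that the flux carried by the profile $u=s\dist(x,\partial\Omega)$ decreases as $s$ increases. This destroys the comparison principle.
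\end{itemize}

\subsection{Weak solutions}
We write $\Omega_T=(0,T)\times\Omega$, and $\iint$ denotes integration in time and space. Throughout the paper
\[
\kappa=(m-1)(p-1),\qquad\text{so that}\qquad m<p'\iff\kappa<1 .
\]

\begin{Def}[Weak solution]
Let $w_0\in L^{m+1}(\Omega)$. A function $w\in L^\infty(0,T;L^{m+1}(\Omega))$ is a weak solution of \eqref{eq} if $u=|w|^{m-1}w\in L^p(0,T;W^{1,p}_0(\Omega))$ and
\[
\iint\big(-w\,\partial_t\phi+A(t,x,\nabla u)\cdot\nabla\phi\big)=\int_\Omega w_0\,\phi(0)
\qquad\text{for all }\phi\in C_c^\infty([0,T)\times\Omega).
\]
\end{Def}

Solutions may change sign. By Lemma \ref{AL} below, they belong to $C([0,T];L^{m+1}(\Omega))$.

\subsection{Main result}

\begin{Ass}[Assumptions on $A$]\label{ass}
We have $A=\frac1p\nabla_\xi N^p$, where $N(t,x,\xi)$ is measurable in $(t,x)$ and, for a.e.\ $(t,x)$, the function $N(t,x,\cdot)$ is a norm on $\R^d$ of class $C^1$ away from the origin. Moreover, $C^{-1}|\xi|\le N(t,x,\xi)\le C|\xi|$ for a constant $C$.
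\end{Ass}

Then $A$ is odd and $(p-1)$-homogeneous in $\xi$, and
\begin{equation}\label{CS}
A(\xi)\cdot\xi=N(\xi)^p,\qquad |A(\xi)\cdot\xi'|\le N(\xi)^{p-1}N(\xi').
\end{equation}

\begin{Ex}
The operator \eqref{model} corresponds to $N^2=a\xi\cdot\xi$. The orthotropic operator given by $N^p=\sum_i a_i(t,x)|\xi_i|^p$ is also admissible if the $a_i$ are measurable and lie between two positive constants.
\end{Ex}

\begin{thm}[Uniqueness of solutions]\label{unique}
Let $\Omega$ be a bounded Lipschitz domain, let Assumption \ref{ass} hold, and let $w_1,w_2$ be weak solutions of \eqref{eq}. Suppose that one of the following is true:
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $0<m<p'$;
\item\label{U2} $m=p'$ and $p\ge2$;
\item\label{U3} $m=p'$ and $w_1,w_2$ are H\"older continuous on $[\tau,T-\tau]\times\overline\Omega$ for each $\tau>0$.
\end{enumerate}
Then, for all $t\in[0,T]$,
\begin{equation}\label{contraction}
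\int_\Omega\big(w_1(t)-w_2(t)\big)_+\le\int_\Omega\big(w_1(0)-w_2(0)\big)_+ .
\end{equation}
In particular, $w_1=w_2$ if the initial data coincide.
\end{thm}

\begin{thm}[Non-uniqueness of solutions]\label{nonunique}
Let $d\ge2$, $1<p<\infty$, $m>p'$ and $T>0$. There exist a smooth bounded domain $\Omega\subset\R^d$, a symmetric, bounded and uniformly elliptic matrix $a\in C^\infty([0,T]\times\Omega)$, and a datum $w_0>0$ with $w_0^m\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$, such that \eqref{eq}--\eqref{model} has two different bounded nonnegative weak solutions with datum $w_0$.
\end{thm}

\begin{rem}
For $p\ge2$ and $d\ge2$ the answer is therefore complete: uniqueness holds for all admissible domains and coefficients if and only if $m\le p'$. For every $p>1$, condition \ref{U1} covers Trudinger's equation and the whole fast diffusion range $m(p-1)<1$. Two cases are not decided here. One is $m=p'$ with $p<2$, for solutions not known to be H\"older continuous. The other is $m>p'$ with $d=1$.
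\end{rem}

\section{Auxiliary theory and results}

In this section and the next, $\Omega$ is Lipschitz and Assumption \ref{ass} holds.

\subsection{Renormalization}

\begin{lem}\label{AL}
Let $w\in L^\infty(0,T;L^{m+1}(\Omega))$, $u=|w|^{m-1}w\in L^p(0,T;W^{1,p}_0(\Omega))$ and $\partial_tw=\DIV F$ with $F\in L^{p'}(\Omega_T)$. Then $w\in C([0,T];L^{m+1}(\Omega))$. If $S(0)=0$ and $S'(w)$ is a Lipschitz function of $u$, then
\begin{equation}\label{ALformula}
\int_\Omega S(w)\phi\,\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int_\Omega F\cdot\nabla\big(S'(w)\phi\big)
\end{equation}
for $\phi\in C_c^\infty(\Omega)$. If $S'(0)=0$, one may also take $\phi\equiv1$.
\end{lem}

\begin{proof}
For a.e.\ $t_1,t_2$, this is the integration by parts formula of \cite{AL}, in the form given in \cite{CW,Ot}. It remains to recall why $w$ is continuous. We take its weakly continuous representative and put $\mathcal B(w)=|w|^{m+1}/(m+1)$. By \eqref{ALformula}, $\int\mathcal B(w(t))$ agrees a.e.\ with a continuous function $\mathcal E(t)$. Lower semicontinuity gives $\int\mathcal B(w(t))\le\mathcal E(t)$ for every $t$. By convexity, for a.e.\ $s$,
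\[
\int_\Omega\mathcal B(w(t))\ge\mathcal E(s)-\int_s^t\!\!\int_\Omega F(t')\cdot\nabla u(s)\,dx\,dt'.
\]
Averaging in $s$ over intervals shrinking to $t$ gives the opposite inequality. Uniform convexity of $L^{m+1}$ now yields strong continuity.
\end{proof}

For a weak solution, we define $\nabla w=\frac1m|w|^{1-m}\nabla u$ where $w\neq0$, and $\nabla w=0$ elsewhere. We set
\[
F=A(t,x,\nabla u),\qquad e=F\cdot\nabla w\ge0 .
\]
Both vanish a.e.\ on $\{w=0\}$. Elsewhere $F=m^{p-1}|w|^\kappa A(t,x,\nabla w)$, and hence
\begin{equation}\label{sizes}
|\nabla w|^p\simeq|w|^{-\kappa}e,\qquad |F|^{p'}\simeq|\nabla u|^p\simeq|w|^{m-1}e .
\end{equation}

\begin{lem}[Energy on level sets]\label{level}
For every Borel function $h\ge0$,
\begin{equation}\label{levelbound}
\iint h(w)\,e\le\|w_0\|_{L^1}\int_\R h .
\end{equation}
Let $S\in C^1(\R)$ with $S(0)=0$ and $S'$ Lipschitz, and let $S''$ be piecewise continuous with compact support. Then
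\begin{equation}\label{renorm}
\partial_tS(w)=\DIV\big(S'(w)F\big)-S''(w)\,e .
\end{equation}
If $S'(w)\nabla w\in L^p$, then $S(w)\in L^p(0,T;W^{1,p}_0(\Omega))$ and $\nabla S(w)=S'(w)\nabla w$.
\end{lem}

\begin{proof}
It suffices to prove \eqref{levelbound} for $h\in C_c(\R\setminus\{0\})$. We use \eqref{ALformula} with $\phi\equiv1$, $S''=h$ and $S'(0)=0$, and note that $0\le S(y)\le|y|\int h$.

If $S''$ vanishes near zero, \eqref{renorm} is contained in \eqref{ALformula}. In general, we replace $S''$ by $S''\mathbf 1_{|y|>1/n}$, keep $S'(0)$ fixed, and pass to the limit using \eqref{levelbound}. For the last claim, we replace $S'$ by $S'\mathbf 1_{1/n<|y|<n}$. This gives Lipschitz functions of $u$ whose gradients converge in $L^p$.
\end{proof}

\subsection{Chain rule for two functions}
The proof below follows the derivation of the local and global energy equalities in \cite{BGS}. Subscripts on $\Phi$, and later on $\eta$, denote partial derivatives.

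\begin{lem}\label{chain}
Let $I$ be a bounded open interval. For $i=1,2$, let $z_i\in L^\infty(I\times\Omega)\cap L^p(I;W^{1,p}_0(\Omega))$ satisfy $\partial_tz_i=\DIV G_i+g_i$ with $G_i\in L^{p'}$ and $g_i\in L^1$. Put $\bz=(z_1,z_2)$. If $\Phi\in C^2(\R^2)$, $\nabla\Phi(0)=0$ and $\vartheta\in C_c^\infty(I)$, then
\[
\iint\vartheta'\,\Phi(\bz)=\iint\vartheta\Big(\sum_{i,j}\Phi_{ij}(\bz)\,G_i\cdot\nabla z_j-\sum_i\Phi_i(\bz)\,g_i\Big).
\]
\end{lem}

\begin{proof}
Let $\phi\in C_c^\infty(\Omega)$, and let a superscript $\eps$ denote mollification in space. By the equation, $\partial_tz_i^\eps=\DIV G_i^\eps+g_i^\eps$ is integrable on $I\times\supp\phi$. The Sobolev chain rule therefore gives
\[
\iint\vartheta'\phi\,\Phi(\bz^\eps)=\sum_i\iint\vartheta\Big(G_i^\eps\cdot\nabla\big(\phi\,\Phi_i(\bz^\eps)\big)-\phi\,\Phi_i(\bz^\eps)g_i^\eps\Big).
\]
The functions $\bz^\eps$ are uniformly bounded and converge a.e., while $\nabla z_i^\eps$, $G_i^\eps$ and $g_i^\eps$ converge strongly in $L^p$, $L^{p'}$ and $L^1$. Hence the identity holds without $\eps$.

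Now take $0\le\phi_n\le1$ with $|\nabla\phi_n|\le Cn$ and $\phi_n=1$ where $\dist(x,\partial\Omega)>1/n$. Since $\nabla\Phi(0)=0$,
\[
|\Phi_i(\bz)\,G_i\cdot\nabla\phi_n|\le C|G_i|\,\frac{|\bz|}{\dist(x,\partial\Omega)}\,\mathbf 1_{\dist(x,\partial\Omega)\le1/n}.
\]
By Hardy's inequality the right-hand side tends to zero in $L^1$.
\end{proof}

\subsection{Construction of entropies}
Let $m\le p'$ and let $\bw=(w_1,w_2)$ be a pair of weak solutions. We write
\[
e_{ij}=F_i\cdot\nabla w_j,\qquad e_i=e_{ii},\qquad \sigma=w_2/w_1,\qquad \bw^*=(-w_2,-w_1).
\]
Any term containing $e_{ij}$ is understood to be zero where $w_iw_j=0$. Since $A$ is odd, $\bw^*$ is again a pair of solutions, and passing to it exchanges the indices in $e_{ij}$. We refer to this as \emph{symmetry}.

Let $\theta_1=(1-m)_+$ and $\theta_2=\kappa+(p-1)\theta_1=\kappa_+$. Both numbers lie in $[0,1)$ if $m<p'$, while $(\theta_1,\theta_2)=(0,1)$ if $m=p'$. We combine \eqref{CS} with Young's inequality $X^{p-1}Y\le\lambda X^p/p'+\lambda^{1-p}Y^p/p$ for $\lambda=|\sigma|^{\pm\theta_1}$, as in Picone-type inequalities \cite{DS}. This gives
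\begin{equation}\label{young}
|e_{12}|\le\frac{|\sigma|^{\theta_1}}{p'}e_1+\frac{|\sigma|^{-\theta_2}}{p}e_2,\qquad
|e_{21}|\le\frac{|\sigma|^{\theta_2}}{p}e_1+\frac{|\sigma|^{-\theta_1}}{p'}e_2 .
\end{equation}
Consequently,
\begin{equation}\label{cross}
|e_{12}|+|e_{21}|\le\widetilde\Lambda(\sigma)e_1+\Lambda(\sigma)e_2,
\end{equation}
where
\[
\widetilde\Lambda(\sigma)=\frac{|\sigma|^{\theta_1}}{p'}+\frac{|\sigma|^{\theta_2}}{p},\qquad
\Lambda(\sigma)=\frac{|\sigma|^{-\theta_1}}{p'}+\frac{|\sigma|^{-\theta_2}}{p}.
\]
Let $\delta\in(0,m)$ be small. If $m<p'$, we require $\delta\le1-\max(\theta_1,\theta_2)$ and set $L=\Lambda$. If $m=p'$, then $\Lambda$ is not integrable at zero, and we set
\[
L(\sigma)=\Lambda\big(\max(|\sigma|,\sigma_0)\big),\qquad\sigma_0=\delta^4 .
\]

\begin{lem}[Entropies]\label{entropy}
For all small $\delta$ there is $\eta\in C^1(\R^2)\cap W^{2,1}_{\rm loc}(\R^2)$ with $\eta(\bw^*)=\eta(\bw)$ and the following properties, in which $C$ is independent of $\delta$.
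\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} We have $\eta(0)=0$ and $|\nabla\eta|\le C|\bw|^\delta$. As $\delta\to0$, $\eta\to(w_1-w_2)_+$ pointwise.
\item\label{E2} We have $0\le\eta_{ii}\le C_\delta|w_i|^{\delta-1}$ and $|\eta_{12}|\le C_\delta|\bw|^{\delta-1}$. The function $\eta_{ii}$ is continuous on $\{w_i\ne0\}$. The function $\eta_{12}$ is continuous off the origin and vanishes on $\{w_1\le w_2\}$.
\item\label{E3} There is a function $k\ge0$ such that, for $w_1>0$ and $0<|\sigma|\le1$,
\[
\eta_{12}=-w_1^{\delta-1}k(\sigma),\qquad
\eta_{11}\ge w_1^{\delta-1}k(\sigma)\widetilde\Lambda(\sigma),\qquad
\eta_{22}\ge w_1^{\delta-1}k(\sigma)L(\sigma).
\]
\item\label{E4} If $m=p'$, then $k$ is Lipschitz on $[-1,1]$, and $k+\sigma_0|k'|\le C\delta$ on $[-\sigma_0,\sigma_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
\underline{Angular profiles.} On $[-1,1]$ put $K=1-\sigma L$. We have $1\le L\le\Lambda\le1/|\sigma|$, and one of $\theta_1,\theta_2$ is zero. Hence $K\simeq1-\sigma$, uniformly in $\delta$. Moreover,
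\begin{equation}\label{key}
K+\sigma\ge\widetilde\Lambda .
\end{equation}
For $\sigma<0$, this holds because $K+\sigma\ge1$. For $\sigma>0$, it follows from $\sigma^{\theta}+\sigma^{1-\theta}\le1+\sigma$, which is valid for $0\le\theta\le1$.

For $-1\le\sigma<1$ define
\[
P(\sigma)=\exp\Big(-\delta\int_{-1}^\sigma\frac LK\Big),\qquad
\psi=\frac{(P-\delta)_+^2}{P},\qquad E=\frac{2\delta(P-\delta)_+}{P}\in[0,2\delta].
\]
Since $P(1^-)=0$, the functions $\psi$ and $E$ vanish near $\sigma=1$, and we extend them by zero. Set
\[
k=\delta\psi-\sigma\psi',\qquad\varphi(\sigma)=\psi(-1)-\int_{-1}^\sigma k .
\]
Differentiation gives $-\psi'=\delta(\psi+E)L/K$, and therefore
\begin{equation}\label{ids}
k=\frac{\delta(\psi+\sigma LE)}{K},\qquad-\psi'=kL+\delta LE .
\end{equation}

In both cases $\delta\int_{-1}^1L\to0$ as $\delta\to0$. Thus $P\to1$ and $\psi\to1$ locally uniformly on $[-1,1)$. In particular $k\ge0$ for small $\delta$. By \eqref{ids},
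\[
(\varphi-\psi)'=k(L-1)+\delta LE\ge0.
\]
Since $L-1\le C(1-\sigma)$ on $[\frac12,1]$, it follows that $0\le\varphi-\psi\le C\delta\int_{-1}^1L$. Hence $0\le\psi\le\varphi\le1$, and both functions tend to $\mathbf 1_{\sigma<1}$.

\smallskip\noindent\underline{The entropy.} In the sector $\Gamma=\{w_1>0,\ w_2\ge-w_1\}$ let
\[
\eta^0=\frac{w_1^{1+\delta}}{1+\delta}\big(\varphi(\sigma)-\sigma\psi(\sigma)\big).
\]
Since $(\varphi-\sigma\psi)'=-(1+\delta)\psi$, we obtain
\[
\nabla\eta^0=w_1^\delta(\varphi,-\psi),\qquad
\nabla^2\eta^0=w_1^{\delta-1}\begin{pmatrix}\delta\varphi+\sigma k&-k\\-k&-\psi'\end{pmatrix}.
\]
We extend $\eta^0$ to $\Gamma^*$ by $\eta^0(\bw^*)=\eta^0(\bw)$, and by zero to the remaining quadrant $\{w_1\le0\le w_2\}$.

At $\sigma=-1$ we have $\varphi=\psi$ and $\delta\varphi-k=-\psi'$. So the extension is $C^2$ across the common ray of $\Gamma$ and $\Gamma^*$. Near the positive $w_2$-axis, $\eta^0$ is a multiple of $(w_1)_+^{1+\delta}$, and the negative $w_1$-axis is symmetric. Finally, let
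\[
\eta=\eta^0+\frac{2\delta}{1+\delta}\big(|w_1|^{1+\delta}+|w_2|^{1+\delta}\big).
\]
For $w_1>0$ and $0<|\sigma|\le1$, the relations \eqref{ids} and \eqref{key} give
\[
w_1^{1-\delta}\eta_{11}=\delta\varphi+2\delta^2+\sigma k\ge\delta(\psi+\sigma LE)+\sigma k=k(K+\sigma)\ge k\widetilde\Lambda,
\]
and $w_1^{1-\delta}\eta_{22}\ge-\psi'\ge kL$. This proves \ref{E3}.

Properties \ref{E1} and \ref{E2} follow from the displayed derivatives. Here we use that $K$ is bounded below on $\supp\psi$, that $\sigma L$ is continuous, and that $L\le C_\delta|\sigma|^{\delta-1}$. If $m=p'$, then $L$ is Lipschitz, and on $[-\sigma_0,\sigma_0]$ it is a constant not exceeding $1/\sigma_0$. So \ref{E4} follows from \eqref{ids}.
\end{proof}

\subsection{A bilinear estimate for the critical exponent}
Assume \ref{U3}. Fix $\vartheta\in C_c^\infty(0,T)$ and an open interval $I\Subset(0,T)$ containing its support. Let $R\ge1$ be a bound for $|w_1|$ and $|w_2|$ on $I\times\Omega$.

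\begin{lem}\label{bilinear}
Let $0<s\le r\le2R$. Let $\alpha,\beta$ be Lipschitz functions with $\supp\alpha\subset[r/2,2r]$, $\supp\beta\subset[-s,s]$ and $\beta(0)=0$, such that
\[
|\alpha(y)|+r|\alpha'(y)|\le1/r,\qquad|\beta(y)|+|y\beta'(y)|\le1 .
\]
Then, with $C$ independent of $r,s,\alpha,\beta$,
\[
\Big|\iint\vartheta\,\alpha(w_1)\beta(w_2)\,e_{12}\Big|\le C\sqrt{s/r}\,\big(1+|\log s|\big).
\]
\end{lem}

\begin{proof}
The integral converges absolutely by \eqref{young} and \eqref{levelbound}, because $\beta(y)=O(|y|)$. The claimed bound is summable over the scales $2^{-n}s$. After a dyadic partition we may thus assume that $|y|\simeq s$ on $\supp\beta$.

Choose $\widetilde\vartheta\in C_c^\infty(I)$ equal to $1$ on $\supp\vartheta$, and put
\[
U=\widetilde\vartheta\int_0^{w_1}\alpha,\qquad V=\vartheta\int_0^{w_2}\beta,
\]
extended by zero in time. By \eqref{renorm}, $\partial_tU=\DIV G_U+g_U$ and $\partial_tV=\DIV G_V+g_V$, where $G_U=\widetilde\vartheta\alpha(w_1)F_1$ and $G_V=\vartheta\beta(w_2)F_2$.

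Since $m=p'$, \eqref{sizes} and \eqref{levelbound} show that on a set $\{|w_i|\simeq\lambda\}$ we have $\|F_i\|_{p'}\lesssim\lambda$, $\|\nabla w_i\|_p\lesssim1$ and $\|e_i\|_1\lesssim\lambda$. Hence
\begin{equation}\label{UV}
\begin{aligned}
\|U\|_\infty+\|G_U\|_{p'}&\lesssim1,&\qquad\|\nabla U\|_p+\|g_U\|_1&\lesssim1/r,\\
\|V\|_\infty+\|G_V\|_{p'}&\lesssim s,&\|\nabla V\|_p+\|g_V\|_1&\lesssim1 .
\end{aligned}
\end{equation}
The integral to be estimated is $\iint G_U\cdot\nabla V$. Lemma \ref{chain} with $\Phi=z_1z_2$ gives
\[
\iint G_U\cdot\nabla V=\iint g_UV+\mathcal L(U),\qquad\mathcal L(Y):=\iint\big(g_VY-G_V\cdot\nabla Y\big).
\]
The first term is $O(s/r)$. Let $\nu$ be a H\"older exponent of $w_1$ on $I\times\overline\Omega$, and let $U_h$ be the mollification of $U$ in time at scale $h=s^{1/\nu}$. Then $\|U-U_h\|_\infty\lesssim s/r$. Together with \eqref{UV}, this gives $|\mathcal L(U-U_h)|\lesssim s/r$.

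It remains to bound $\mathcal L(U_h)=-\iint V\partial_tU_h$. We integrate the equation for $V$ over $(t,t+\tau)$, test it with $V(t+\tau)-V(t)$, and integrate in $t$. We do the same for $U$. By \eqref{UV},
\[
\|V(\cdot+\tau)-V\|_2^2\lesssim\tau s,\qquad\|U(\cdot+\tau)-U\|_2^2\lesssim\tau/r .
\]
By Plancherel's theorem in time, the frequencies in $[2^n,2^{n+1})$, $n\ge0$, contribute at most $C\sqrt{s/r}\,\min(1,2^{-n}/h)$ to $|\mathcal L(U_h)|$. The frequencies below $1$ contribute at most $C\|U\|_2\|V\|_2\lesssim s$. Summing over $n$ finishes the proof.
\end{proof}

\section{Proof of uniqueness result (Theorem \ref{unique})}

Since the solutions are continuous in time, it suffices to show that
\begin{equation}\label{goal}
\iint\vartheta'\,(w_1-w_2)_+\ge0\qquad\text{for all }0\le\vartheta\in C_c^\infty(0,T).
\end{equation}
Fix $\vartheta$ and an open interval $I\Subset(0,T)$ containing its support. Let $\eta$ be given by Lemma \ref{entropy}. The function
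\[
\Theta=|w_1|^{\delta-1}e_1+|w_2|^{\delta-1}e_2
\]
is integrable. This follows from \eqref{levelbound} where $|w_i|\le1$, and from \eqref{sizes} and $\delta<m$ elsewhere.

Let $S$ be as in Lemma \ref{level}, and write $z_i=S(w_i)$ and $S_i'=S'(w_i)$. Suppose that $z_i\in L^\infty(I\times\Omega)\cap L^p(I;W^{1,p}_0(\Omega))$ and that, on $I\times\Omega$,
\begin{equation}\label{dom}
\sum_i|z_i|^{\delta-1}(S_i')^2e_i+|\bz|^{\delta-1}|S_1'S_2'|\big(|e_{12}|+|e_{21}|\big)\le C_S\,\Theta .
\end{equation}
We claim that then
\begin{equation}\label{master}
\iint\vartheta'\eta(\bz)=\iint\vartheta\sum_{i,j}\eta_{ij}(\bz)S_i'S_j'e_{ij}+\iint\vartheta\sum_i\eta_i(\bz)S''(w_i)e_i .
\end{equation}
To see this, mollify $\eta$ in $\R^2$, subtract the linear part at the origin, and apply Lemma \ref{chain} and \eqref{renorm}. The weights $|w_i|^{\delta-1}$ and $|\bw|^{\delta-1}$ dominate their own mollifications up to a constant. So the bounds in \ref{E2} hold uniformly for the mollified entropies. The continuity statements in \ref{E2}, the bound \eqref{dom} and dominated convergence give \eqref{master}.

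\subsection{The case $m<p'$}
For $0<|\sigma|\le1$ we have $\widetilde\Lambda\le1$ and $\Lambda\le|\sigma|^{\delta-1}$. By \eqref{cross} and symmetry,
\[
|\bw|^{\delta-1}\big(|e_{12}|+|e_{21}|\big)\le\Theta .
\]
Take $S'(y)=\min\big(1,(2-|y|/n)_+\big)$. Since $\kappa<1$, \eqref{sizes} and \eqref{levelbound} give $S_i'\nabla w_i\in L^p$. Where $S_i'\ne0$ we have $|z_i|\ge|w_i|/2$, so \eqref{dom} holds uniformly in $n$. The last term in \eqref{master} is bounded by
\[
C\sum_i\iint_{\{|w_i|\ge n\}}|w_i|^{\delta-1}e_i,
\]
which tends to zero. Letting $n\to\infty$, we obtain
\[
\iint\vartheta'\eta(\bw)=\iint\vartheta\big(\eta_{11}e_1+\eta_{22}e_2+\eta_{12}(e_{12}+e_{21})\big).
\]
The right-hand integrand is nonnegative. On $\{w_1\le w_2\}$ this follows from \ref{E2}. On $\{w_1>w_2\}$ it follows from \ref{E3}, \eqref{cross} and symmetry. Since $|\eta(\bw)|\le C(1+|\bw|^{m+1})$, we may let $\delta\to0$, and \eqref{goal} follows.

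\subsection{The case $m=p'$}
We first assume \ref{U3}, and take $R$ as in Lemma \ref{bilinear}.

\smallskip\noindent\underline{Step 1: separating the critical term.}
Fix $\varrho\in(0,\frac12)$ and $0\le\chi\in C_c^\infty(1-\varrho,1+\varrho)$ with $\int\chi(y)\,dy/y=1$. Let $Z(y)=k(\sigma_0y)(1-|y|)$ for $|y|\le1$, and $Z=0$ otherwise. By \ref{E4}, $|Z|+|Z'|\le C\delta$. Define
\[
\zeta(\bw)=w_1^{\delta-1}\int_0^\infty\chi\Big(\frac{w_1}r\Big)Z\Big(\frac{w_2}{\sigma_0r}\Big)\frac{dr}r\quad\text{for }w_1>0,
\]
and $\zeta=0$ for $w_1\le0$. For $w_1>0$, the function $\zeta$ vanishes unless $|\sigma|\le2\sigma_0$, and
\begin{equation}\label{zeta}
\big|\zeta(\bw)-w_1^{\delta-1}Z(\sigma/\sigma_0)\big|\le C\varrho\,\delta\,w_1^{\delta-1}\frac{|\sigma|}{\sigma_0}\mathbf 1_{|\sigma|\le2\sigma_0}.
\end{equation}
We claim that
\begin{equation}\label{Dstar}
\mathcal D:=\eta_{11}e_1+\eta_{22}e_2+\big(\eta_{12}+\zeta(\bw)\big)e_{12}+\big(\eta_{12}+\zeta(\bw^*)\big)e_{21}\ge-C\varrho\,\delta\,\Theta .
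\end{equation}
This is clear on $\{w_1\le w_2\}$ and where $w_1w_2=0$. By symmetry, it remains to consider $w_1>0$ and $0<|\sigma|\le1$. There $\zeta(\bw^*)=0$.

If $\zeta(\bw)$ is replaced by $w_1^{\delta-1}Z(\sigma/\sigma_0)$, the coefficient of $e_{12}$ becomes $-w_1^{\delta-1}k\min(1,|\sigma|/\sigma_0)$. By \eqref{young}, the two mixed terms are then at most $w_1^{\delta-1}k(\widetilde\Lambda e_1+Le_2)$ in absolute value, and \ref{E3} absorbs them. By \eqref{zeta} and \eqref{young}, the replacement costs at most
\[
C\varrho\,\delta\,w_1^{\delta-1}\big(e_1+e_2/\sigma_0\big)\mathbf 1_{|\sigma|\le2\sigma_0}\le C\varrho\,\delta\,\sigma_0^{-\delta}\,\Theta .
\]
Since $\sigma_0^{-\delta}\le C$, this proves \eqref{Dstar}. By \eqref{levelbound}, $\delta\iint\vartheta\Theta\le C$. Therefore
\begin{equation}\label{Dint}
\iint\vartheta\,\mathcal D\ge-C\varrho .
\end{equation}

\smallskip\noindent\underline{Step 2: passing through the level zero.}
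We now take $S'(y)=\min(|y|/\eps,1)$. Then $S(y)/y$ is nondecreasing in $|y|$, and
\begin{equation}\label{Sprop}
S'(y)|S(y)|^{\delta-1}\le2|y|^{\delta-1},\qquad
\big|S'(y)|S(y)|^{\delta-1}-|y|^{\delta-1}\big|\le C\eps|y|^{\delta-2}.
\end{equation}
By \eqref{sizes} and \eqref{levelbound}, $S_i'\nabla w_i\in L^p$. If $|w_2|\le|w_1|$, then $S_2'/|\sigma|\le R/\eps$ on $I\times\Omega$. So \eqref{young}, \eqref{Sprop} and symmetry give \eqref{dom} for each fixed $\eps$. We let $\eps\to0$ in \eqref{master}, keeping $\delta$ and $\varrho$ fixed.

The functions $S''(w_i)e_i$ are bounded in $L^1$ by \eqref{levelbound}. They tend to zero in distributions, because
\[
S''(w_i)e_i=\DIV\big((S_i'-1)F_i\big)-\partial_t(z_i-w_i).
\]
The factor $\vartheta\eta_i(\bz)$ converges uniformly to $\vartheta\eta_i(\bw)$, which is continuous and vanishes on the boundary of $I\times\Omega$. Hence the last term in \eqref{master} tends to zero.

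Next, the functions
\[
\mathcal D_\eps=\sum_{i,j}\eta_{ij}(\bz)S_i'S_j'e_{ij}+\zeta(\bw)S_2'e_{12}+\zeta(\bw^*)S_1'e_{21}
\]
converge a.e.\ to $\mathcal D$. We check that $|\mathcal D_\eps|\le C_\delta\Theta$. By symmetry, let $|w_2|\le|w_1|$. The terms containing $e_1$, $e_2$ and $e_{21}$ are controlled by \ref{E2}, \eqref{Sprop} and $|e_{21}|\le e_1+e_2$.

The coefficient of $e_{12}$ vanishes if $w_1<0$. If $w_1>0$, then \ref{E4} and $|z_2/z_1|\le|\sigma|$ give
\[
\eta_{12}(\bz)=-z_1^{\delta-1}\big(k(0)+O_\delta(|\sigma|)\big),\qquad\zeta(\bw)=w_1^{\delta-1}\big(k(0)+O_\delta(|\sigma|)\big).
\]
Using \eqref{Sprop} and $\eps S_2'\le|w_2|$, we get
\[
S_2'\,\big|\eta_{12}(\bz)S_1'+\zeta(\bw)\big|\le C_\delta\,w_1^{\delta-1}|\sigma|.
\]
Since $|\sigma e_{12}|\le e_1+e_2$, the bound follows. Thus $\iint\vartheta\mathcal D_\eps\to\iint\vartheta\mathcal D$.

\smallskip\noindent\underline{Step 3: estimating the critical term.}
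The function $\zeta(\bw)S_2'$ is the integral, with respect to $dr/r$, of the products $\alpha_r(w_1)\beta_r(w_2)$, where
\[
\alpha_r(y)=y^{\delta-1}\chi(y/r),\qquad\beta_r(y)=Z\big(y/(\sigma_0r)\big)S'(y).
\]
After division by $C_\varrho r^\delta$ and $C\delta$ respectively, these functions satisfy the assumptions of Lemma \ref{bilinear} with $s=\sigma_0r$. Hence, uniformly in $\eps$,
\begin{align*}
\Big|\iint\vartheta\,\zeta(\bw)S_2'e_{12}\Big|
&\le C_\varrho\,\delta\sqrt{\sigma_0}\int_0^{2R}r^{\delta-1}\big(1+|\log(\sigma_0r)|\big)\,dr\\
&\le C_\varrho\sqrt{\sigma_0}\,\big(|\log\sigma_0|+1/\delta\big)\le C_\varrho\,\delta .
\end{align*}
By symmetry, the term with $\zeta(\bw^*)$ obeys the same bound. Together with Step 2 and \eqref{Dint}, this gives
\[
\iint\vartheta'\eta(\bw)\ge-C\varrho-C_\varrho\delta.
\]
Letting first $\delta\to0$ and then $\varrho\to0$, we obtain \eqref{goal}.

\smallskip\noindent\underline{Step 4: \ref{U2} implies \ref{U3}.}
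We use the following known result. Let $p\ge2$ and $m>1$, and let $A$ be a Carath\'eodory function with $A\cdot\xi\ge c|\xi|^p$ and $|A|\le C|\xi|^{p-1}$. Then local weak solutions of \eqref{eq}, of arbitrary sign, are locally bounded and locally H\"older continuous. For $p>2$ this is \cite[Theorem 1.1 and Remark 1.1]{BDLS}. For $p=2$, see \cite{DGV} for boundedness and \cite{Li} for H\"older continuity, and also \cite[Section 1.3]{BDLS}.

Near a boundary point, we flatten $\partial\Omega$ by a bi-Lipschitz map $(x',x_d)\mapsto(x',x_d-\gamma(x'))$, which has Jacobian one. We then extend the solution by odd reflection and reflect the operator accordingly. The extension is a local weak solution of an equation with the same structure. The interior result thus gives H\"older continuity up to $\partial\Omega$. \qed

\section{Proof of non-uniqueness result (Theorem \ref{nonunique})}

Let $q=1/m<1/p'$ and $b(u)=|u|^{q-1}u$, so that the equation reads $\partial_tb(u)=\DIV A(t,x,\nabla u)$. The notation of this section is independent of the preceding ones. By rescaling time, it suffices to treat one value of $T$.

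We work on $\Sigma=(0,2)\times\T^{d-1}$, where $\T=\R/2\pi\mathbb Z$. The first coordinate is called $x$ and the second $y$. This is enough for the following reason. The torus $\T^{d-1}$ embeds in $\R^d$ as a hypersurface. Let $D>0$ be the Jacobian of its tubular coordinates, with normal variable $r$. Replacing $r$ by $x=C\int_0^rD$, with $C$ large, gives an embedding of $\overline\Sigma$ in $\R^d$ with constant Jacobian. Such a change of variables preserves the form \eqref{eq}--\eqref{model}.

We shall construct a subsolution and a supersolution which are ordered at $t=0$ and cross immediately afterwards.

\subsection{The cell problem}
For $\mu>0$, $\alpha\in[0,1]$, $\theta\in\T$ and $\xi\in\R^2$, let
\[
N_\alpha(\theta,\xi)^2=(\xi_2-\alpha\xi_1\cos\theta)^2+\mu^2\xi_1^2,\qquad B=(B_1,B_2)=\tfrac1p\nabla_\xi N_\alpha^p .
\]
The mean over $\theta$ is denoted by $\langle\cdot\rangle$.

\begin{lem}\label{cell}
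For $s,c>0$, the equation
\begin{equation}\label{celleq}
B_2\big(\theta,(s,z')\big)+cz=0
\end{equation}
has a unique periodic solution $z=z(\theta;\alpha,s,c)$. It is smooth in all variables and vanishes if $\alpha=0$. The function $J(\alpha,s,c)=\langle B_1(\theta,(s,z'))\rangle$ satisfies $J>0$ and $\partial_sJ>0$. Moreover, there are $\mu,c_0>0$ such that
\begin{equation}\label{negative}
\frac{d}{ds}J\big(1,s,c_0s^{q-1}\big)\Big|_{s=1}<0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi_\mu$ be the inverse of the odd increasing diffeomorphism $v\mapsto(v^2+\mu^2)^{(p-2)/2}v$. Then \eqref{celleq} reads
\[
z'=\alpha s\cos\theta-\Psi_{\mu s}(cz).
\]
The period map sends a large interval into itself, and its derivative lies in $(0,1)$. This gives existence, uniqueness and smoothness. Since $\langle\Psi_{\mu s}(cz)\rangle=0$, the function $z$ has a zero. As $|z|'\le s$, it follows that $|z|\le2\pi s$.

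From $\langle B_2z'\rangle=-c\langle zz'\rangle=0$ we get $sJ=\langle N_\alpha^p\rangle>0$. Differentiating \eqref{celleq} in $s$, we get in the same way
\[
\partial_sJ=\big\langle\nabla_\xi B\,(1,\partial_sz')\cdot(1,\partial_sz')\big\rangle>0.
\]

Put $j(c)=J(1,1,c)$. By homogeneity, $J(1,s,c)=s^{p-1}j(cs^{2-p})$. Hence \eqref{negative} is equivalent to
\begin{equation}\label{slope}
\frac{c_0j'(c_0)}{j(c_0)}>\frac{p-1}{p-1-q}.
\end{equation}
The right-hand side is smaller than $p'$, precisely because $q<1/p'$.

Take $\alpha=s=1$, $\mu=\epsilon^{p'}$ and $c\in\{\epsilon,2\epsilon\}$. With $\widetilde\mu=\mu c^{1-p'}\le\epsilon$, we have
\[
z'=\cos\theta-c^{p'-1}\Psi_{\widetilde\mu}(z),\qquad
j(c)=c^{p'}\big\langle\big(\Psi_{\widetilde\mu}(z)^2+\widetilde\mu^2\big)^{p/2}\big\rangle .
\]
As $\epsilon\to0$, $\Psi_{\widetilde\mu}(v)\to|v|^{p'-2}v$ locally uniformly. Since $z$ is bounded and $\langle\Psi_{\widetilde\mu}(z)\rangle=0$, we conclude that $z\to\sin\theta$ uniformly. Therefore $j(2\epsilon)/j(\epsilon)\to2^{p'}$. For small $\epsilon$, the mean value theorem in logarithmic variables gives $c_0\in(\epsilon,2\epsilon)$ satisfying \eqref{slope}.
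\end{proof}

\subsection{Barriers for the averaged equation}
Fix $\mu$ and $c_0$ as in Lemma \ref{cell}. Let $\alpha(\tau)\in[0,1]$ be smooth, $1$-periodic and zero near the integers. Set
\[
H(\tau,v,s)=\frac{J(\alpha(\tau),s,c_0v^{q-1})}{J(\alpha(\tau),1,c_0)},\qquad
g(\tau)=-\frac{H_v+H_s}{H_s}(\tau,1,1).
\]
Then $H(\tau,1,1)=1$ and $H_s>0$, and $H=s^{p-1}$ where $\alpha=0$. The value $g(\tau)$ is a continuous function of $\alpha(\tau)$, and by \eqref{negative} it is positive where $\alpha=1$. We take $\alpha=1$ on so large a part of the period that $\int_0^1g>0$. Fix $0<\beta<\min(1,\int_0^1g)$.

The function
\[
Y(\tau)=\int_\tau^\infty\exp\Big(-\int_\tau^{\tau'}(g-\beta)\Big)\frac{d\tau'}{H_s(\tau',1,1)}
\]
is positive and periodic. It solves
\begin{equation}\label{Yeq}
H_vY+H_s\big((1+\beta)Y+Y'\big)=-1,
\end{equation}
with coefficients evaluated at $(\tau,1,1)$. Since $\int_0^1g\ne0$, the implicit function theorem gives, for small $t$, a smooth function $W(t,\tau)$, periodic in $\tau$, with
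\[
H(\tau,1+W,1+W+W_\tau)=1-t,\qquad W(0,\cdot)=0 .
\]
The derivative $W_t(0,\cdot)$ is the periodic solution of \eqref{Yeq} with $\beta=0$, so it is positive. Thus $W\ge ct$ for small $t\ge0$, with $c>0$.

For $0<x\le\frac12$ let
\[
\rho(x)=x,\qquad R(x)=x^{1+\beta}Y(\log x),\qquad Z(t,x)=xW(t,\log x).
\]
We extend these functions smoothly to $(0,1)$ so that $\rho'>0$, $R>0$ and $Z(0,\cdot)=0$. Near $x=1$ we require that $(\rho')^{p-1}=1-x$, that $R$ is constant and that $Z=0$.

For a profile $U(t,x)$, define the averaged flux by
\[
\mathcal J[U]=\begin{cases}H(\log x,U/x,U_x),&0<x\le e^{-1},\\ |U_x|^{p-2}U_x,&e^{-1}\le x\le1.\end{cases}
\]

\begin{lem}\label{barriers}
There are $\delta,M>0$ such that, for $0\le t\le T:=1/M$, the functions
\[
\overline U=\rho+\delta(1+Mt)R,\qquad\underline U=\rho+Z-\delta(1+Mt)R
\]
lie between $\rho/2$ and $2\rho$, have positive $x$-derivatives on $(0,1)$, and satisfy
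\[
\partial_tb(\overline U)-\partial_x\mathcal J[\overline U]>0,\qquad
\partial_tb(\underline U)-\partial_x\mathcal J[\underline U]<0\qquad\text{on }[0,T]\times(0,1].
\]
\end{lem}

\begin{proof}
The first two assertions hold for all small $\delta$ and all large $M$. By the choice of $W$ and by \eqref{Yeq},
\[
H\Big(\tau,\,1+W+\epsilon Y,\,1+W+W_\tau+\epsilon\big((1+\beta)Y+Y'\big)\Big)=1-t'+\epsilon\,Q(\tau,t',\epsilon),
\]
where $W=W(t',\tau)$ and $Q$ is smooth, periodic in $\tau$, and satisfies $Q(\tau,0,0)=-1$.

For $x\le e^{-1}$ and $\tau=\log x$, this expression equals $\mathcal J[\overline U]$ if $t'=0$ and $\epsilon=\delta(1+Mt)x^\beta$. It equals $\mathcal J[\underline U]$ if $t'=t$ and $\epsilon=-\delta(1+Mt)x^\beta$. In both cases
\[
x\,\partial_x\mathcal J=\epsilon\big(\beta Q+Q_\tau+\beta\epsilon Q_\epsilon\big)=\epsilon\big(-\beta+O(t+\delta)\big).
\]
We fix $\delta$ small. Then, for all large $M$ and $x\le e^{-1}$,
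\[
\partial_x\mathcal J[\overline U]\le-\tfrac12\beta\delta x^{\beta-1},\qquad\partial_x\mathcal J[\underline U]\ge\tfrac12\beta\delta x^{\beta-1}.
\]
Also $\partial_tb(\overline U)>0$ and $\partial_tb(\underline U)\le b'(\underline U)Z_t\le Cx^q$. So both inequalities hold for $x\le x_1$, with $x_1>0$ independent of $M$.

On $[x_1,1]$, the flux derivatives are bounded independently of $M$. There $\overline U_t=\delta MR$ and $\underline U_t\le C-\delta MR$. It remains to take $M$ large.
\end{proof}

\subsection{The coefficients and exact barriers}
We use the two-scale expansion of \cite{BLP}, in the manner of the perturbed test function method \cite{Ev}. On the layer $e^{-n-1}\le x\le e^{-n}$, $n\ge1$, put
\[
\theta=\frac y{\eps_n}-\frac{\omega_nt}{\eps_n^2},\qquad\omega_n=e^{-n(1-q)},
\]
where the integers $1/\eps_n$ will be chosen below. Let $\alpha=\alpha(\log x)$ for $x\le e^{-1}$ and $\alpha=0$ otherwise. Put $\lambda(x)=1/J(\alpha,1,c_0)$.

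Choose a smooth function $\ell(x)$, lying between two positive constants and constant for $x\ge\frac12$, such that
\begin{equation}\label{ell}
c_0\lambda\ell^2=q\,\omega_nx^{q-1}\qquad\text{on the part of }\supp\alpha\text{ in the $n$-th layer}.
\end{equation}
This is possible because $\omega_nx^{q-1}\in[1,e]$ in that layer, and $\alpha$ vanishes near its ends. Define the matrix $a$ by
\[
a\xi\cdot\xi=\lambda^{2/p}\Big(N_\alpha\big(\theta,(\xi_1,\ell\xi_2)\big)^2+\xi_3^2+\dots+\xi_d^2\Big).
\]
It is smooth for $x>0$, and its ellipticity bounds do not depend on the $\eps_n$. On vectors with $\xi_3=\dots=\xi_d=0$, the operator \eqref{model} has the components $A_1=\lambda B_1$ and $A_2=\lambda\ell B_2$, evaluated at $(\xi_1,\ell\xi_2)$. Its other components vanish.

Fix a layer, drop the index $n$, and let $U$ be either $\overline U$ or $\underline U$. Put
\[
z_1=\ell^{-1}z\big(\theta;\alpha,U_x,c_0(U/x)^{q-1}\big).
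\]
A superscript $0$ denotes evaluation at $\xi=(U_x,\partial_\theta z_1)$. By \eqref{celleq} and \eqref{ell},
\begin{equation}\label{first}
A_2^0+\omega b'(U)z_1=0,\qquad\langle A_1^0\rangle=\mathcal J[U].
\end{equation}
Let $z_2(t,x,\theta)$ be the periodic solution of
\begin{multline*}
(\partial_{\xi_2}A_2)^0\,\partial_\theta z_2+\omega b'(U)z_2\\
=-(\partial_{\xi_1}A_2)^0\,\partial_xz_1-\frac\omega2b''(U)z_1^2-\int_0^\theta\partial_x\big(A_1^0-\langle A_1^0\rangle\big)\,d\theta' .
\end{multline*}
It exists and is smooth, because the right-hand side is periodic and both coefficients on the left are positive. Both $z_1$ and $z_2$ vanish near the ends of the layer.

For $u^\eps=U+\eps z_1+\eps^2z_2$, Taylor expansion gives
\begin{align*}
\partial_tb(u^\eps)&=-\frac\omega\eps b'(U)\partial_\theta z_1+\partial_tb(U)-\omega\,\partial_\theta\Big(b'(U)z_2+\frac12b''(U)z_1^2\Big)+O(\eps),\\
\DIV A(\nabla u^\eps)&=\frac1\eps\partial_\theta A_2^0+\partial_xA_1^0+\partial_\theta\Big((\partial_{\xi_1}A_2)^0\partial_xz_1+(\partial_{\xi_2}A_2)^0\partial_\theta z_2\Big)+O(\eps).
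\end{align*}
The expansions are uniform on the closed layer, since $U$ and $U_x$ are positive there. By \eqref{first} and the choice of $z_2$,
\[
\partial_tb(u^\eps)-\DIV A(\nabla u^\eps)=\partial_tb(U)-\partial_x\mathcal J[U]+O(\eps).
\]
We choose each $\eps_n$ so small that, for both profiles, the strict inequality of Lemma \ref{barriers} persists and $|u^\eps-U|\le\frac12\min(\delta R,U)$.

We glue the layers, keep $U$ for $x\ge e^{-1}$, and reflect the functions and the matrix across $x=1$. Near $x=1$, the flux is $1-x$ on both sides. We obtain positive $C^1$ functions $\overline u,\underline u\le3\rho$ on $[0,T]\times\Sigma$, with $C^1$ fluxes. They are a strict supersolution and a strict subsolution respectively, and
\begin{equation}\label{crossing}
\underline u(0)\le\rho\le\overline u(0),\qquad
\underline u-\overline u\ge Z-5\delta R\ge ctx-Cx^{1+\beta}\quad\text{for }x\le\tfrac12 .
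\end{equation}

\subsection{Two solutions}
We construct weak solutions with initial value $u(0)=\rho$ such that $u^-\le\overline u$ and $u^+\ge\underline u$. By \eqref{crossing}, they differ on a set of positive measure. We use the time discretization of \cite{AL}.

Let $\Sigma_n=(\frac1n,2-\frac1n)\times\T^{d-1}$. For $u^-$ we take $d_n=0$. For $u^+$ we take $d_n=\max_{[0,T]\times\partial\Sigma_n}\underline u$, which tends to zero. Starting from $u^0=\rho$, we solve
\[
b(u^i)-b(u^{i-1})=h_n\DIV A(ih_n,\cdot,\nabla u^i)\ \text{ in }\Sigma_n,\qquad u^i=d_n\ \text{ on }\partial\Sigma_n,
\]
by convex minimization. Testing with positive parts of differences shows that these elliptic problems obey the comparison principle. In particular, $0\le u^i\le C$.

The barriers are strict on the compact set $[0,T]\times\overline{\Sigma_n}$. We may therefore choose $h_n\to0$, with $T/h_n$ an integer, so that they are also barriers for the scheme. By induction, $u^i\le\overline u(ih_n)$ in the first case and $u^i\ge\underline u(ih_n)$ in the second.

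On the interval $((i-1)h_n,ih_n]$, put $u_n=u^i$ and $A_n=A(ih_n,\cdot,\cdot)$. We extend $u_n$ by $d_n$ to $\Sigma$. Testing with $u^i-d_n$ and using convexity of $\mathcal B(w)=|w|^{m+1}/(m+1)$, we get
\begin{equation}\label{discrete}
\int_\Sigma\mathcal B\big(b(u_n(t))\big)+\int_0^t\!\!\int_\Sigma A_n(\nabla u_n)\cdot\nabla u_n\le\int_\Sigma\mathcal B(b(\rho))+o(1).
\end{equation}
So $u_n-d_n$ is bounded in $L^p(0,T;W^{1,p}_0(\Sigma))$.

Next, we sum the equations from $i+1$ to $i+l$ and test with $u^{i+l}-u^i$. Since $b'$ is bounded below on $(0,C]$, this gives
\[
\|u_n(\cdot+lh_n)-u_n\|_2^2\le Clh_n.
\]
By the Kolmogorov--Riesz theorem, a subsequence satisfies $u_n\to u$ a.e. We may also assume that $\nabla u_n\rightharpoonup\nabla u$ in $L^p$ and $A_n(\nabla u_n)\rightharpoonup F$ in $L^{p'}$. Then $u\in L^p(0,T;W^{1,p}_0(\Sigma))$, and $\partial_tb(u)=\DIV F$ with initial value $b(\rho)$.

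Comparing \eqref{discrete} with \eqref{ALformula} for $S=\mathcal B$, we obtain, for a.e.\ $t$,
\[
\limsup_{n\to\infty}\int_0^t\!\!\int_\Sigma A_n(\nabla u_n)\cdot\nabla u_n\le\int_0^t\!\!\int_\Sigma F\cdot\nabla u .
\]
By dominated convergence, $A_n(\xi)\to A(\xi)$ in $L^{p'}$ for every field $\xi\in L^p$. Minty's argument thus gives $F=A(t,x,\nabla u)$.

The two choices of $d_n$ yield the required limits $u^-$ and $u^+$. The functions $w^\pm=b(u^\pm)$ are different bounded nonnegative weak solutions with the datum $w_0=\rho^{1/m}$. \qed

\end{document}
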